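# A short proof of unbounded spike growth in a nonlocal model of pattern formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marciniak-Czochra, Härting, Karch and Suzuki proved that the shadow limit of a model of early carcinogenesis develops unbounded spikes at the maximum points of the initial cell density. We give a simpler proof, based on one linear differential inequality for the quantity $\xi\,(\max u)^4$, where $u$ is the cell density and $\xi$ is the growth factor. The proof requires less of the initial data than the original one.

## 1. Introduction

### 1.1. Reaction-diffusion-ODE systems and shadow limits

Immobile cells regulated by a diffusing growth factor can be described by ordinary differential equations coupled to a reaction-diffusion equation. Marciniak-Czochra and Kimmel [8] proposed models of this type for early tumour growth. Such models may show Turing instability although their nontrivial stationary patterns are unstable [6], and simulations then produce growing spikes [3]. For other nonlinearities, solutions may blow up in finite time [7]. Further accounts of these phenomena are given in [2, 9].

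When the diffusion coefficient tends to infinity, the growth factor becomes uniform in space and one obtains a nonlocal system called the *shadow limit* [4, 5]. For this system, Marciniak-Czochra, Härting, Karch and Suzuki [5] proved that the spikes are indeed unbounded. The purpose of this note is to simplify their proof, which is the only one known to us.

### 1.2. Problem formulation

Let $\Omega\subset\mathbb R^n$ be compact with $|\Omega|=1$, and let $a,d,\kappa_0>0$. Set

$$
h(p)=\frac{ap}{1+p}-d,\qquad E(t)=\int_\Omega u^2(x,t)\,dx .
$$

The function $h$ is strictly increasing on $[0,\infty)$, from $-d$ to $a-d$. The system studied in [5] reads

$$
u_t=h(u\xi)\,u\qquad\text{for } x\in\Omega,\ t>0, \tag{1.1}
$$

$$
\xi'=\kappa_0-(1+E)\,\xi\qquad\text{for } t>0, \tag{1.2}
$$

with initial data

$$
u(\cdot,0)=u_0\in C(\Omega),\quad u_0\ge 0,\qquad \xi(0)=\xi_0>0. \tag{1.3}
$$

Throughout, we write

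$$
M=\max_\Omega u_0,\qquad \Omega_*=\{x\in\Omega: u_0(x)=M\},\qquad U(t)=\max_{x\in\Omega}u(x,t).
$$

### 1.3. Content of the paper

The main result of [5] states that, for suitable data, $u$ is unbounded in time exactly at the points of $\Omega_*$, and that $\inf\xi=0$. The difficulty is to keep the solution away from the stable steady state $(0,\kappa_0)$. In [5, Lemma 3.2 and Corollary 3.3], this is done by a first-exit-time argument for two coupled bounds on $\xi E$ and $\xi$. That argument involves an auxiliary parameter, the evolution equation for $E$, and the Cauchy–Schwarz inequality. We replace it by the inequality

$$
(U^4\xi-2a)'\ \ge\ (1-E)\,(U^4\xi-2a),
$$

which comes from the product rule and a sum of two squares. It keeps the solution away from the trivial state, and it also forces growth if $E\to0$. No integral over $\Omega$ is ever differentiated.

The other ideas are taken from [5] and reproved here in shortened form: the quotient $u/U$ together with dominated convergence, the cancellation behind the mass estimate (which we use pointwise), and the final argument for $\inf\xi=0$. Quotients of densities at two points, and a quotient of masses with a suitably chosen exponent, are also used for a related selection model in [1].

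Section 2 recalls elementary properties of solutions. Section 3 contains the theorem and its proof, which uses only basic facts on ordinary differential equations and the dominated convergence theorem. Appendix A shows that a condition used tacitly in [5] is necessary.

## 2. Preliminary properties of solutions

Picard's theorem in $C(\Omega)\times\mathbb R$ gives a unique local solution of (1.1)–(1.3). The form of the equations keeps $u\ge0$ and $\xi>0$. Hence $u_t\le(a-d)u$ and $\xi'\le\kappa_0-\xi$, so the solution is global and

$$
0<\xi(t)\le K:=\max\{\xi_0,\kappa_0\}. \tag{2.1}
$$

All the functions $u(x,\cdot)$ solve the same scalar equation $y'=h(y\,\xi(t))\,y$. By uniqueness and continuous dependence, $u(x,t)$ is therefore, for fixed $t$, a continuous increasing function of the initial value $u_0(x)$, and it vanishes exactly when $u_0(x)=0$. In particular, $U(t)=u(x_*,t)$ for every $x_*\in\Omega_*$, and

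$$
m(x)\,u^2(x,t)\le E(t)\le U^2(t),\qquad\text{where } m(x)=\big|\{z\in\Omega:u_0(z)\ge u_0(x)\}\big|. \tag{2.2}
$$

## 3. Formation of unbounded spikes

**Theorem 3.1.** *Let $(u,\xi)$ be the solution of (1.1)–(1.3). Assume that*

$$
2(a-d)\ge1,\qquad \kappa_0\ge4a, \tag{3.1}
$$

*and that the initial data satisfy*

$$
\xi_0M^4>2a,\qquad |\Omega_*|=0. \tag{3.2}
$$

*Then*

$$
\sup_{t>0}u(x_*,t)=\infty\qquad\text{for each } x_*\in\Omega_*. \tag{3.3}
$$

*Suppose also that*

$$
\operatorname*{ess\,sup}_\Omega u_0=M, \tag{3.4}
$$

*which is automatic when $\Omega$ is the closure of an open set. Then*

$$
\sup_{t>0}u(x,t)<\infty\qquad\text{for each } x\in\Omega\setminus\Omega_*, \tag{3.5}
$$

$$
\inf_{t>0}\xi(t)=0. \tag{3.6}
$$

**Remark 3.2** (Comparison with the original statement). Theorem 3.1 of [5] assumes (3.1), $|\Omega_*|=0$, and

$$
\xi_0\int_\Omega u_0^2\,dx>\lambda\kappa_0,\qquad 0<\xi_0\le(1-\lambda)\kappa_0\qquad\text{for some }\lambda\in\Big[\tfrac12,\,1-\tfrac{2a}{\kappa_0}\Big].
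$$

These conditions give $\xi_0M^2>\kappa_0/2\ge\xi_0$. Hence $M>1$ and $\xi_0M^4>\kappa_0/2\ge2a$, so (3.2) holds.

Two points in the arXiv statement need correction. First, (3.5) is printed there with "$=\infty$", a misprint for the bound that its proof establishes. Second, (3.4) is not listed, although the proof uses that neighbourhoods of $x_*$ in $\Omega$ have positive measure. By Proposition A.1, the conclusions cannot all hold without (3.4). Thus Theorem 3.1 covers every case in which the theorem of [5] is true.

The proof rests on one lemma.

**Lemma 3.3.** *Assume (3.1) and $M>0$. Then $Z=U^4\xi-2a$ satisfies $Z'\ge(1-E)Z$. Consequently,*

$$
Z(t)\ge Z(0)\exp\int_0^t\big(1-E(s)\big)\,ds\qquad\text{for all } t\ge0. \tag{3.7}
$$

*Proof.* By (3.1), we have $h(p)=a-d-\frac a{1+p}\ge\frac12-\frac ap$ for $p>0$, and so

$$
U'\ge\frac U2-\frac a\xi,\qquad \xi'\ge4a-(1+E)\xi .
$$

The product rule and the bound $E\le U^2$ now give

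$$
\begin{aligned}
Z'&\ge(1-E)\,U^4\xi+4a\,(U^4-U^3)\\
&=(1-E)Z+2a\,\big(2U^4-2U^3+1-E\big)\\
&\ge(1-E)Z+2a\,\big[(U^2-U)^2+(U^2-1)^2\big].\qquad\square
\end{aligned}
$$

*Proof of Theorem 3.1.*

*Step 1: proof of (3.3).* Suppose that $U\le R$ for all $t$. Since $Z(0)>0$, inequality (3.7) gives $U^4\xi>2a$. Together with (2.1), this shows that $p=U\xi$ stays in the compact interval $I=[2a/R^3,\,RK]\subset(0,\infty)$.

Fix $x$ with $0<u_0(x)<M$ and put $w(t)=u(x,t)/U(t)\le1$. By (1.1),

$$
(\log w)'=h(wp)-h(p)\le0 .
$$

Hence $w\le w(0)<1$. Since $h$ is strictly increasing, it follows that

$$
(\log w)'\le\max_{q\in I}\big[h(w(0)q)-h(q)\big]<0 .
$$

Therefore $u(x,t)\le Rw(t)\to0$ as $t\to\infty$. If $u_0(x)=0$, then $u(x,\cdot)\equiv0$. So $u\to0$ outside the null set $\Omega_*$, and $E(t)\to0$ by dominated convergence. Now (3.7) yields $Z(t)\to\infty$, which contradicts $Z\le R^4K$.

*Step 2: proof of (3.5).* Fix $x\notin\Omega_*$. By (3.4), $m=m(x)>0$. At this point $x$, the inequality $h(p)\le ap-d$ and (2.2) give $mu_t\le a\xi E-dmu$. Adding $a$ times equation (1.2), we obtain

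$$
\frac{d}{dt}(mu+a\xi)\le a\kappa_0-\min\{1,d\}\,(mu+a\xi).
$$

Thus $mu+a\xi$ is bounded, and so is $u(x,\cdot)$.

*Step 3: proof of (3.6).* Suppose that $\xi\ge c>0$ for all $t$. Since $a>d$, Step 1 provides a time $t_1$ with $h(cU(t_1))>0$. By (3.4) and $|\Omega_*|=0$, the function $u_0$ takes values below $M$ arbitrarily close to $M$. By continuous dependence, there is a point $x\notin\Omega_*$ with $\delta:=h(c\,u(x,t_1))>0$. As $u_t\ge h(cu)\,u$ and $h$ is increasing, we get $u(x,t)\ge u(x,t_1)\,e^{\delta(t-t_1)}$ for $t\ge t_1$. This contradicts Step 2. $\square$

**Remark 3.4** (Choice of the exponent). For $U^k\xi-2a$ with $k>0$, the computation in Lemma 3.3 produces the coefficient $\frac k2-1-E$ and the remainder $2aP_k(U)$, where

$$
P_k(U)=2U^k-\tfrac k2U^{k-1}-U^2+\tfrac k2-1 .
$$

Here $P_k(1)=0$, $P_k'(1)=-\frac12(k-1)(k-4)$, and $P_1(U)=-(U-1)^2$. So $k=4$ is the only exponent for which this remainder is nonnegative for all $U>0$.

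## Appendix A. Necessity of condition (3.4)

This appendix is not used in the proof of Theorem 3.1.

**Proposition A.1.** *If $\operatorname{ess\,sup}_\Omega u_0<M$, then (3.5) and (3.6) cannot both hold.*

*Proof.* The range of $u_0$ is compact, so $u_0(z)=\operatorname{ess\,sup}_\Omega u_0$ for some $z\in\Omega$. Then $z\notin\Omega_*$, and $E(t)\le u^2(z,t)$ by the monotonicity noted in Section 2. If (3.5) holds, then $E\le C$ for some constant $C$, and (1.2) gives $\xi\ge\min\{\xi_0,\kappa_0/(1+C)\}>0$. $\square$

This situation can occur for a compact set with nonempty interior, which is all that [5] requires of $\Omega$. Take $\Omega=[0,1]\cup\{2\}$, $a=2$, $d=1$, $\kappa_0=65/8$ and $\xi_0=1/8$, with $u_0=8$ on $[0,1]$ and $u_0(2)=9$. The hypotheses recalled in Remark 3.2 hold with $\lambda=1/2$, but $u\equiv8$ on $[0,1]$ and $\xi\equiv1/8$.
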